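\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.0cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathcal K^n_{0,s}}
\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\renewcommand{\d}{\,\mathrm{d}}

\title{Sharp thresholds in the $p$-Brunn-Minkowski inequality\\ for intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $2\le k\le n-1$. We show that, for every $R$, the intrinsic volume $V_k$ satisfies a $p$-Brunn-Minkowski inequality with some $p<1$ on the origin symmetric convex bodies of $\R^n$ whose circumradius is at most $R$ times the inradius. No smoothness or curvature assumption is made. We also find the sharp behaviour of the critical exponent $p(R)$. As $R\to1$, it exceeds $1-(k-1)\frac{n+1}{n-1}$ by a quantity of exact order $R-1$. As $R\to\infty$, the exact order of $1-p(R)$ is $R^{-2}$ if $k\le n-2$, and $R^{-2}\log R$ if $k=n-1$.
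\end{abstract}

\noindent\textbf{\textit{Keywords}} Convex bodies, Brunn-Minkowski inequality, intrinsic volumes

\noindent\textbf{\textit{Mathematics Subject Classification}} 52A40, 52A39, 52A20

\section{Introduction}

The $k$-th root of the intrinsic volume $V_k$ is concave with respect to Minkowski addition; for $k=n$ this is the Brunn-Minkowski inequality (see \cite{Schneider}). Minkowski combinations correspond to arithmetic means of support functions, and smaller means lead to stronger inequalities. For $a,b>0$, $t\in[0,1]$ and $p\in\R$, let
$$
M_p(a,b;t)=((1-t)a^p+tb^p)^{1/p},\qquad M_0(a,b;t)=a^{1-t}b^t .
$$
Let $\K$ be the class of origin symmetric convex bodies in $\R^n$ with non-empty interior. The \emph{$p$-combination} of $K,L\in\K$, with support functions $h_K,h_L$, is
$$
K_{p,t}=(1-t)\cdot K+_pt\cdot L=\{x\in\R^n\colon (x,u)\le M_p(h_K(u),h_L(u);t)\ \ \forall\,u\in\sfe\},
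$$
and the \emph{$p$-Brunn-Minkowski inequality} for $V_k$ reads
\begin{equation}\label{BMp}
V_k(K_{p,t})^{1/k}\ge M_p\big(V_k(K)^{1/k},V_k(L)^{1/k};t\big),\qquad\forall\,t\in[0,1].
\end{equation}

For $p\ge1$ this follows from the classical case. For the volume, B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured \eqref{BMp} for $p\ge0$. It was established for $p$ close to $1$ in \cite{KM,CHLL,Putterman}, and a proof of the full conjecture has appeared in the preprint \cite{OAI}, which we shall not use.

The case $2\le k\le n-1$ was taken up by Bianchini, Colesanti, Pagnini and Roncoroni \cite{BCPR}. They proved \eqref{BMp} for $0\le p<1$ when $K$ is the unit ball $B_n$ and $\|h_L-1\|_{C^2}$ is small, and they gave counterexamples for small $p$. Patsalos and Saroglou \cite{PS} found counterexamples for every $p<1$. They also allowed both bodies to vary in a $C^2$ neighborhood of $B_n$, for every $p$ larger than
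$$
p_*=1-(k-1)\frac{n+1}{n-1}<0 .
$$
Ding, Gao and Li \cite{DGL} obtained stability estimates and replaced symmetry by a centering condition, again in a $C^2$ neighborhood of $B_n$.

These positive results all require the principal curvatures to be nearly constant. In particular they apply to no polytope. We show that curvature plays no role: among symmetric bodies, the only obstruction to \eqref{BMp} with some $p<1$ is degeneration to lower dimension. For $R>1$ set
\begin{gather*}
\K(R)=\{K\in\K\colon rB_n\subseteq K\subseteq rRB_n\text{ for some }r>0\},\\
p_{n,k}(R)=\inf\{p\in\R\colon \eqref{BMp}\text{ holds for all }K,L\in\K(R)\}.
\end{gather*}
On $\K(R)$, inequality \eqref{BMp} holds for $p>p_{n,k}(R)$ and fails for $p<p_{n,k}(R)$ (see Section \ref{notation}). Throughout, $n\ge3$ unless otherwise stated, and $c,C$ are positive constants depending only on $n$.

\begin{theorem}\label{near}
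Let $k\in\{2,\dots,n-1\}$ and $1<R\le2$. Then
$$
p_*+c(R-1)\le p_{n,k}(R)\le p_*+C(R-1).
$$
The upper bound holds for $k=n$ as well.
\end{theorem}

Thus the $C^2$ neighborhoods of \cite{BCPR,PS} can be replaced by Hausdorff neighborhoods, in the whole range $p>p_*$. Their optimal radius is of order $p-p_*$ as $p\downarrow p_*$, and the endpoint $p=p_*$ is not admissible. In particular, the log-Brunn-Minkowski inequality ($p=0$) holds for $V_2,\dots,V_n$ for all symmetric bodies lying between $B_n$ and $(1+c)B_n$.

The second result needs no closeness to the ball.

\begin{theorem}\label{far}
Let $R\ge2$. Then
\begin{align*}
\frac{c}{R^2}&\le1-p_{n,k}(R)\le\frac{C}{R^2}&&\text{if }2\le k\le n-2,\\
\frac{c\log R}{R^2}&\le1-p_{n,k}(R)\le\frac{C\log R}{R^2}&&\text{if }k=n-1.
\end{align*}
\end{theorem}

As an application we obtain uniqueness for the $L_p$ Christoffel-Minkowski problem in $\K(R)$. This extends the local uniqueness statements of \cite{BCPR,PS}. Below, $S_{k-1}$ is the area measure of order $k-1$.

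\begin{theorem}\label{unique}
Let $k\in\{2,\dots,n\}$, $p_{n,k}(R)<p<1$ and $K,L\in\K(R)$. Equality holds in \eqref{BMp} for some $t\in(0,1)$ if and only if $K$ and $L$ are dilates. Moreover,
$$
h_K^{1-p}\d S_{k-1}(K,\cdot)=h_L^{1-p}\d S_{k-1}(L,\cdot)\quad\Longrightarrow\quad K=L.
$$
\end{theorem}

As in \cite{KM,BCPR,PS}, we estimate a second variation. Two difficulties are new. The relevant elliptic operator is no longer a perturbation of the Laplacian. Moreover, $M_p(h_K,h_L;t)$ need not be a support function, and for $k<n$ this produces an additional term in the second variation.

We compute that term on polytopes, adapting Putterman's argument for the volume \cite{Putterman}. Near the ball we compare the operators of $V_k$ and $V_{k-1}$ through Aleksandrov's inequality for mixed discriminants. This device comes from Shenfeld and van Handel \cite{SvH1,SvH2}; a related exchange of a reference body with the ball appears in \cite[Section 3.3]{AF}. For large $R$ we argue by induction on the dimension, in the spirit of van Handel's work on zonoids \cite{vH}, starting from a theorem of Kolesnikov and Milman \cite{KM}. For $k=n$, Hausdorff continuity of the spectral gap at polytopal limits is proved in \cite{HI}, by a different method.

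\medskip
\noindent{\bf Organization of the paper.} Section \ref{prel} collects known facts. Section \ref{intr} contains an $L^2$ estimate for intrinsic volumes, and Section \ref{pv} reduces \eqref{BMp} to an inequality on polytopes. The upper bounds for $p_{n,k}(R)$ are proved in Section \ref{proofs}, Theorem \ref{unique} in Section \ref{secunique}, and the lower bounds in Section \ref{counter}.

\section{Preliminaries}\label{prel}

Unreferenced facts on convex bodies can be found in \cite{Schneider}.

\subsection{Notations}\label{notation}

We denote by $\sigma$ the uniform probability measure on $\sfe$, and we put
$$
m=k-1,\qquad \mu_*=\frac{n+1}{n-1},\qquad v(K)=\frac{V_k(K)}{V_k(B_n)},\qquad \psi_p(x)=\frac{x^p-1}{p},\qquad\psi_0=\log .
$$
Thus $p_*=1-m\mu_*$.

For $\alpha,\beta>0$ we have $M_p(\alpha a,\beta b;t)=M_p(\alpha,\beta;t)M_p(a,b;t')$, where $t\mapsto t'$ is a bijection of $[0,1]$ independent of $a,b$. Hence \eqref{BMp} is unaffected by separate dilations of $K$ and $L$. When $v(K)=v(L)=1$ it says that $v(K_{p,t})\ge1$, so its validity for $p$ implies its validity for all larger exponents.

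\subsection{Mixed volumes and area measures}

Let $\D$ be the space of differences of support functions on $\sfe$. We regard the mixed volume as a symmetric multilinear form $V$ on $\D$, \emph{normalized by} $V(1,\dots,1)=1$. The symbol $f[j]$ means that $f$ is repeated $j$ times. Given a compact convex set $K$ with support function $h$, its normalized area measures $\sigma_j=\sigma_j(K)$, $0\le j\le n-1$, are defined by
$$
\int f\d\sigma_j=V(f,h[j],1[n-1-j]).
$$
So $\sigma_0=\sigma$ and $v(K)=\int h\d\sigma_m$.

We use the \emph{Aleksandrov-Fenchel inequality} in the following form. Let $\beta$ be the bilinear form obtained by fixing $n-2$ arguments of $V$ to be support functions, and let $g$ be a support function with $\beta(g,g)>0$. Then
\begin{equation}\label{AFi}
\beta(f,g)^2\ge\beta(f,f)\beta(g,g),\qquad\forall\,f\in\D.
\end{equation}
In particular $-\beta$ is positive semidefinite on $\{f\colon\beta(f,g)=0\}$. A standard consequence is
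\begin{equation}\label{Mink}
\int h_L\d\sigma_m(K)\ge v(L)^{1/k}v(K)^{m/k}.
\end{equation}

For $\theta\in\sfe$, let $I_\theta$ be the multiple of $|(\cdot,\theta)|$ with $\int I_\theta\d\sigma=1$. Then $\int I_\theta\d\sigma(\theta)\equiv1$, and $V(f_1,\dots,f_{n-1},I_\theta)$ is the normalized mixed volume of the restrictions of the $f_i$ to $\theta^\perp$. Consequently, if $k<n$ and $\sigma_m^\theta$ is the normalized area measure of the projection $K|\theta^\perp$, computed in $\theta^\perp$,
\begin{equation}\label{Kub}
\sigma_m=\int\sigma_m^\theta\d\sigma(\theta).
\end{equation}

\subsection{Smooth bodies}\label{smooth}

Let $Q(f)=(f_{ab}+f\delta_{ab})$, with covariant derivatives in an orthonormal frame on $\sfe$. We call $K$ \emph{smooth} if $h\in C^\infty(\sfe)$ and $Q(h)>0$. For smooth functions,
$$
V(f_1,\dots,f_n)=\int f_1D(Q(f_2),\dots,Q(f_n))\d\sigma,
$$
where $D$ is the mixed discriminant, with $D(\mathrm I,\dots,\mathrm I)=1$. \emph{Aleksandrov's inequality} states that $D(X,Y,\dots)^2\ge D(X,X,\dots)D(Y,Y,\dots)$ if $X$ is symmetric and all the other matrices are positive definite.

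Any $K\in\K$ and any even $f\in\D$ can be \emph{regularized}. To do so, average $h$ and $f$ against a smooth approximate identity on $SO(n)$, and then replace $h$ by $(1-\varepsilon)h+\varepsilon$. Evenness and bounds of the form $1\le h\le R$ are preserved. The functions converge uniformly, their mixed volumes converge, and the area measures converge weakly.

\subsection{Poincar\'e inequalities}

By expansion in spherical harmonics, every even $f\in C^1(\sfe)$ satisfies
\begin{equation}\label{Poinc}
\int|\nabla f|^2\d\sigma\ge2n\Big[\int f^2\d\sigma-\Big(\int f\d\sigma\Big)^2\Big].
\end{equation}
The next statement is the local $p$-Brunn-Minkowski inequality for the volume with $p$ close to $1$. It is proved in \cite{KM} for smooth bodies and functions, and extends by regularization.

\begin{theorem}[Kolesnikov, Milman]\label{KMthm}
Let $n\ge2$ and $K\in\K$. If $f\in\D$ is even and $\int f\d\sigma_{n-1}=0$, then
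$$
-V(f,f,h[n-2])\ge c\int\frac{f^2}{h}\d\sigma_{n-1}.
$$
\end{theorem}

\section{Intrinsic volumes}\label{intr}

In this section $n\ge k\ge2$. Fix $K\in\K$, with support function $h$. For $1\le j\le n-1$ let
$$
b_j(f,g)=V(f,g,h[j-1],1[n-1-j]),\qquad b=b_m .
$$
Then $b_j(f,h)=\int f\d\sigma_j$ and $b_j(f,1)=\int f\d\sigma_{j-1}$. If $g$ is the support function of an element of $\K$, we set
$$
\Delta(f)=\frac{b(f,h)^2}{b(h,h)}-b(f,f),\qquad q_g(f)=2\frac{b(f,g)^2}{b(g,g)}-b(f,f).
$$
Both are non-negative by \eqref{AFi}, and $\Delta(f-ah)=\Delta(f)$ for $a\in\R$. Writing $f=f_1+\gamma g$ with $b(f_1,g)=0$, we have
\begin{equation}\label{qdec}
q_g(f)=-b(f_1,f_1)+\gamma^2b(g,g).
\end{equation}

\begin{lemma}\label{base}
Let $n=k$. Let $\rho$ be a Borel function with $0\le\rho\le1/h$ and $\int g^2\rho\d\sigma_m\le\Lambda b(g,g)$. Then $\int f^2\rho\d\sigma_m\le C(1+\Lambda)q_g(f)$ for every even $f\in\D$.
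\end{lemma}

\begin{proof}
Write $f=f_1+\gamma g$ as above, and also $f=f_0+\gamma_0g$ with $b(f_0,h)=0$. Then
$$
0\le-b(f_0,f_0)=-b(f_1,f_1)-(\gamma-\gamma_0)^2b(g,g).
$$
By \eqref{qdec}, $-b(f_0,f_0)\le q_g(f)$ and $\gamma_0^2b(g,g)\le2q_g(f)$. Now use $f^2\rho\le2f_0^2/h+2\gamma_0^2g^2\rho$ and Theorem \ref{KMthm}.
\end{proof}

Let now $n>k$. For $\theta\in\sfe$ and a Borel set $A\subseteq\sfe$ of positive measure, put
$$
\tau(f_1,f_2,f_3)=V(f_1,f_2,f_3,h[m-1],1[n-k-1]),\qquad b^\theta=\tau(\cdot,\cdot,I_\theta),\qquad b^A=\int_Ab^\theta\d\sigma(\theta).
$$
Note that $b^\theta$ is the form $b$ of the body $K|\theta^\perp$ in $\theta^\perp$, and that $b^{\sfe}=b$. We define $q_g^\theta$ and $q_g^A$ like $q_g$, with $b^\theta$ and $b^A$ in place of $b$.

\begin{lemma}\label{proj}
If $g=\int_AI_\theta\d\sigma(\theta)$, then $\int_Aq_g^\theta(f)\d\sigma(\theta)\le3q_g^A(f)$ for every $f\in\D$.
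\end{lemma}

\begin{proof}
We have $b^A=\tau(\cdot,\cdot,g)$. Write $f=f_1+\gamma g$ with $b^A(f_1,g)=0$, and set
$$
\zeta(\theta)=\frac{b^\theta(f_1,g)}{b^\theta(g,g)},\qquad w=\int_A\zeta(\theta)I_\theta\d\sigma(\theta)\in\D,\qquad\Phi=\int_A\zeta(\theta)^2b^\theta(g,g)\d\sigma(\theta).
$$
By the symmetry of $\tau$, $b^A(f_1,w)=\Phi$ and $b^A(w,g)=b^A(f_1,g)=0$. Since $\tau(I_\theta,I_{\theta'},g)\ge0$ and $-2\zeta(\theta)\zeta(\theta')\le\zeta(\theta)^2+\zeta(\theta')^2$,
$$
-b^A(w,w)=-\int_A\int_A\zeta(\theta)\zeta(\theta')\tau(I_\theta,I_{\theta'},g)\d\sigma(\theta)\d\sigma(\theta')\le\Phi .
$$
By \eqref{AFi} we may apply the Cauchy-Schwarz inequality for $-b^A$ to $f_1$ and $w$. It gives $\Phi^2\le-b^A(f_1,f_1)\Phi$, so $\Phi\le q_g^A(f)$ by \eqref{qdec}. Finally,
$$
\int_Aq^\theta_g(f)\d\sigma=2\int_A(\zeta+\gamma)^2b^\theta(g,g)\d\sigma-b^A(f,f)=2\Phi+q_g^A(f).\qedhere
$$
\end{proof}

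\begin{proposition}\label{L2}
If $K\subseteq RB_n$, then $\int f^2\d\sigma_m\le CR\,q_1(f)$ for every even $f\in\D$.
\end{proposition}

\begin{proof}
For $n=k$, apply Lemma \ref{base} with $g=1$ and $\rho=1/R$; we may take $\Lambda=1$, as $b(h,1)\le Rb(1,1)$. The step from $n-1$ to $n$ follows from \eqref{Kub} and Lemma \ref{proj} with $A=\sfe$.
\end{proof}

\section{Perturbations and variations}\label{pv}

Let $P\in\K$ be a simple polytope, with support function $h$ and facet normals $u_i$. Let $\D(P)\subset\D$ be the space of even functions whose $1$-homogeneous extension is linear on each normal cone of $P$. Such a function is determined by its values at the $u_i$, which can be any even family of numbers.

For $f\in\D(P)$, define $f^\sharp\in\D(P)$ by $f^\sharp(u_i)=f(u_i)^2/h(u_i)$. Then $(f-ah)^\sharp=f^\sharp-2af+a^2h$, so that
\begin{equation}\label{W}
W(f):=\int f^\sharp\d\sigma_m-\frac{b(f,h)^2}{b(h,h)}=\min_{a\in\R}\int(f-ah)^\sharp\d\sigma_m .
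\end{equation}
In the smooth setting one would have $f^2/h$ in place of the larger function $f^\sharp$.

For an $m$-dimensional face $F$, let $|F|$ be its $m$-volume and $\omega_F$ the set of its outer unit normals. Integrals over $\omega_F$ refer to the Hausdorff measure of dimension $n-k$, and $|\omega_F|$ is its total mass. Recall that
\begin{equation}\label{faces}
\int f\d\sigma_m=c_{n,k}\sum_F|F|\int_{\omega_F}f .
\end{equation}

\begin{lemma}\label{sharp}
If $B_n\subseteq P\subseteq RB_n$ and $f\in\D(P)$, then
$$
|\omega_F|\max_{\omega_F}f^2\le C\int_{\omega_F}f^2\qquad\text{and}\qquad\int_{\omega_F}f^\sharp\le CR\int_{\omega_F}f^2 .
$$
\end{lemma}

\begin{proof}
Let $N$ be the intersection of $B_n$ with the normal cone of $F$, and let $|f|$ attain its maximum over $\omega_F$ at $u_0$. The set $\frac34u_0+\frac14N\subseteq N$ has relative volume at least $4^{-n}$, and $|f|\ge|f(u_0)|/2$ on it. Since the mean of $f^2$ over $N$ is at most its mean over $\omega_F$, the first estimate follows.

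Each $u\in\omega_F$ can be written as $\sum\lambda_iu_i$ with $\lambda_i\ge0$ and $u_i\in\omega_F$. As $h(u_i)\ge1$,
$$
f^\sharp(u)=\sum\lambda_i\frac{f(u_i)^2}{h(u_i)}\le\max_{\omega_F}f^2\sum\lambda_ih(u_i)=h(u)\max_{\omega_F}f^2,
$$
which gives the second estimate.
\end{proof}

\begin{proposition}\label{reduction}
Let $R<R'$ and $\mu>0$. Assume that $\mu W(f)\le\Delta(f)$ for every simple $P\in\K$ with $B_n\subseteq P\subseteq R'B_n$ and every $f\in\D(P)$. Then $p_{n,k}(R)\le1-m\mu$.
\end{proposition}

\begin{proof}
Let $p=1-m\mu$ and $B_n\subseteq K,L\subseteq RB_n$. For a finite symmetric set $U\subset\sfe$ and a positive even vector $z=(z_u)_{u\in U}$, let
$$
P(z)=\{x\colon(x,u)\le z_u\ \ \forall\,u\in U\}.
$$

Suppose that $n+1$ of the hyperplanes $(x,u)=z_u$ have a common point. Then no two of their normals are antipodal, and a linear relation among these normals is also satisfied by the corresponding $z_u$. Hence this can occur only if $z$ lies in a certain finite union $Z$ of hyperplanes of the space of even vectors. For $z\notin Z$, the polytope $P(z)$ is simple, and each of its defining hyperplanes either contains a facet or misses $P(z)$. For $z'$ near such a $z$, the normal fan is therefore constant and $h_{P(z')}$ depends linearly on $z'$.

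Choose an even $z^0\notin Z$ with $h_K(u)<z^0_u<h_K(u)+\varepsilon$, and let $z_u(t)=M_p(z^0_u,h_L(u);t)$. If $U$ is sufficiently dense and $\varepsilon$ is small, then $B_n\subseteq P(z(t))\subseteq R'B_n$ for all $t$. By analyticity, $z(t)\in Z$ for only finitely many $t\in[0,1]$. We claim that $\psi_p\circ\phi$ is concave, where $\phi(t)=v(P(z(t)))^{1/k}$.

Let $z(t)\notin Z$, $P=P(z(t))$, and let $f\in\D(P)$ have the values $\dot z_u(t)$ at the facet normals. Since $\ddot z_u=(1-p)\dot z_u^2/z_u$, the function $v=\phi^k$ satisfies
$$
\dot v=k\,b(f,h),\qquad\ddot v=km\,b(f,f)+k(1-p)\int f^\sharp\d\sigma_m .
$$
Therefore
$$
(\psi_p\circ\phi)''=\phi^p\Big[\frac{\ddot v}{kv}-(k-p)\Big(\frac{\dot v}{kv}\Big)^2\Big]=\phi^{p-k}\big[(1-p)W(f)-m\Delta(f)\big]\le0 .
$$
To treat the exceptional values of $t$, note that $P(z)+P(z')\subseteq P(z+z')$. By the Brunn-Minkowski inequality for $V_k$, the function $z\mapsto v(P(z))^{1/k}$ is concave. As $z(t)$ is smooth, $\phi$ has one-sided derivatives and $\phi'_+\le\phi'_-$. The claim follows.

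Since $P(z(0))\supseteq K$ and $P(z(1))\supseteq L$, we obtain $\phi(t)\ge M_p(v(K)^{1/k},v(L)^{1/k};t)$. Let $\varepsilon\to0$, and then let $U$ increase to a dense set. Then $P(z(t))\to K_{p,t}$, and \eqref{BMp} follows.
\end{proof}

\section{Proof of the upper bounds in Theorems \ref{near} and \ref{far}}\label{proofs}

\subsection{Bodies close to the ball}

Let $K\in\K$ be smooth, with $1\le h\le1+\delta$, where $\delta>0$ is small in terms of $n$. All the functions below are smooth. We write $\d\sigma_j=s_j\d\sigma$ and $\|f\|_j^2=\int f^2\d\sigma_j$. For $1\le j\le n-1$ let
$$
\A_jf=D\big(Q(f),Q(h)[j-1],\mathrm I[n-1-j]\big)=\sum_{a,b}T_j^{ab}(f_{ab}+f\delta_{ab}).
$$
The tensor $T_j$ is positive definite and divergence free, $\operatorname{tr}T_j=\A_j1=s_{j-1}$, and $\A_jh=s_j$. Hence
\begin{equation}\label{parts}
b_j(f,g)=\int g\A_jf\d\sigma=\int fg\d\sigma_{j-1}-\int T_j(\nabla f,\nabla g)\d\sigma .
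\end{equation}
We put
$$
E_j(f)=\int T_j(\nabla f,\nabla f)\d\sigma=\|f\|_{j-1}^2-b_j(f,f),\qquad H_j(f)=2\int\frac{f^2}h\d\sigma_j-b_j(f,f).
$$

The even solutions of the elliptic eigenvalue problem
\begin{equation}\label{eigen}
-\A_jf=\mu fs_j/h
\end{equation}
provide an orthonormal basis $(f_i)$ of the even part of $L^2(\sigma_j/h)$, with eigenvalues $\lambda_i\to\infty$. One of the $f_i$ is a multiple of $h$ and has eigenvalue $-1$. The others satisfy $b_j(f_i,h)=0$, so their eigenvalues are non-negative by \eqref{AFi}; we call $\mu_j$ the least of them. If $f=\sum c_if_i$, then $H_j(f)=\sum(2+\lambda_i)c_i^2$.

\begin{lemma}\label{compare}
For every $f$,
\begin{align}
\big|\|f\|_j^2-\|f\|_{j-1}^2\big|&\le\delta\|f\|_{j-1}^2+4\sqrt\delta\,\|f\|_{j-1}E_j(f)^{1/2},\label{T1}\\
\big|\|f\|_j^2-\|f\|_{j-1}^2\big|&\le\delta\Big(2\int|f\A_jf|\d\sigma+2E_j(f)+\|f\|_{j-1}^2\Big).\label{T2}
\end{align}
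If $j\ge2$ and $\A_jf=as_j$ for a function $a$, then
\begin{equation}\label{T3}
-b_{j-1}(f,f)\le-b_j(f,f)+\delta\|a\|_j^2 .
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{T1} and \eqref{T2} equals $|b_j(f^2,h-1)|$. Since $h^2+|\nabla h|^2\le(1+\delta)^2$, we have $T_j(\nabla h,\nabla h)\le3\delta s_{j-1}$. Thus \eqref{T1} follows from \eqref{parts} and the Cauchy-Schwarz inequality. For \eqref{T2}, integrate $h-1$ against
$$
\A_j(f^2)=2f\A_jf+2T_j(\nabla f,\nabla f)-f^2s_{j-1}.
$$
By Aleksandrov's inequality, $G=a^2s_j-D(Q(f)[2],Q(h)[j-2],\mathrm I[n-1-j])$ is non-negative. Therefore
$$
\int a^2\d\sigma_j-b_{j-1}(f,f)=\int G\d\sigma\le\int hG\d\sigma=\int ha^2\d\sigma_j-b_j(f,f),
$$
which gives \eqref{T3}.
\end{proof}

For even $f$ we have $\|f\|_j^2\le2H_j(f)$ and $E_j(f)\le\|f\|_{j-1}^2+H_j(f)$. As $\delta$ is small, \eqref{T1} yields
\begin{align}
\|f\|_j^2&\le C\big(\|f\|_{j-1}^2+\delta E_j(f)\big)&&\text{for all }f,\label{up}\\
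\|f\|_{j-1}^2+E_j(f)&\le CH_j(f)&&\text{for even }f.\label{down}
\end{align}

\begin{lemma}\label{gap}
For $1\le j\le n-1$ we have $\mu_j\ge\mu_*-C\delta$.
\end{lemma}

\begin{proof}
We argue by induction on $j$, and we may assume that $\mu_j\le\mu_*$. Let $f$ be a normalized eigenfunction for $\mu_j$. Then $\A_jf=as_j$ with $a=-\mu_jf/h$, and $\|a\|_j\le C$. Since $\int|f\A_jf|\d\sigma=\mu_j$ and $E_j(f)=\|f\|_{j-1}^2+\mu_j$, \eqref{T2} gives $\|f\|_{j-1}^2=1+O(\delta)$. Moreover $\int ah\d\sigma_j=0$, so
$$
\int f\d\sigma_{j-1}=b_j(f,1)=\int a(1-h)\d\sigma_j=O(\delta).
$$
If $j=1$, then $\mu_1=\int(\frac1{n-1}|\nabla f|^2-f^2)\d\sigma\ge\mu_*-C\delta$ by \eqref{Poinc}.

If $j\ge2$, subtract from $f$ the multiple of $h$ that makes its $\sigma_{j-1}$-integral vanish. This changes $b_{j-1}(f,f)$ and $\int f^2/h\d\sigma_{j-1}$ by $O(\delta^2)$. The variational characterization of $\mu_{j-1}$ and \eqref{T3} then give $(1-C\delta)\mu_{j-1}\le\mu_j+C\delta$.
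\end{proof}

To control $f^\sharp$ we need to know that $f$ oscillates little at scale $\sqrt\delta$. Let $\Pi$ be the space of restrictions to $\sfe$ of polynomials of degree at most $\delta^{-1/2}$, and let $\|\varphi\|_{H^1}^2=\int(\varphi^2+|\nabla\varphi|^2)\d\sigma$.

\begin{lemma}\label{approx}
Let $1\le j\le n-1$.
\begin{itemize}
\item[$i)$] If $\varphi\in\Pi$, then $\|\varphi\|_j\le C\|\varphi\|_0$ and $\int|\nabla\varphi|^2\d\sigma_j\le C\int|\nabla\varphi|^2\d\sigma$.
\item[$ii)$] For every even $f$ there is $\varphi\in\Pi$ with $\|\varphi\|_{H^1}^2\le CH_j(f)$ and $\|f-\varphi\|_j^2\le C\delta H_j(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ The vector fields $X_{ab}=x_a\partial_b-x_b\partial_a$ preserve $\Pi$, and $|\nabla\varphi|^2=\sum_{a<b}(X_{ab}\varphi)^2$. So, for each $j$, the first inequality implies the second. Both are trivial for $j=0$. If they hold for $j-1$, then
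\begin{equation}\label{Ephi}
E_j(\varphi)\le\int|\nabla\varphi|^2\d\sigma_{j-1}\le C\int|\nabla\varphi|^2\d\sigma\le C\delta^{-1}\|\varphi\|_0^2,
\end{equation}
and \eqref{up} gives the first inequality for $j$.

$ii)$ We use induction on $j$. Write $H=H_j(f)$. We first find an even $\tilde f$ and $\varphi\in\Pi$ such that
\begin{equation}\label{inter}
H_j(\tilde f)\le H,\quad\|f-\tilde f\|_j^2\le C\delta H,\quad\|\varphi\|_{H^1}^2\le CH,\quad\|\tilde f-\varphi\|_{j-1}^2\le C\delta H .
\end{equation}
If $j=1$, then $\|f\|_{H^1}^2\le CH$ by \eqref{down}. We take $\tilde f=f$, and let $\varphi$ be the projection of $f$ onto $\Pi$ in $L^2(\sigma)$.

If $j\ge2$, expand $f=\sum c_if_i$ in eigenfunctions of \eqref{eigen}, and let $\tilde f=\sum_{\lambda_i\le1/\delta}c_if_i$. The first two estimates in \eqref{inter} are clear. Moreover $\A_j\tilde f=as_j$, where
$$
\|a\|_j^2\le\int a^2h\d\sigma_j=\sum_{\lambda_i\le1/\delta}\lambda_i^2c_i^2\le H/\delta .
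$$
By \eqref{T3} and \eqref{down}, $H_{j-1}(\tilde f)\le CH$. The inductive hypothesis, applied to $\tilde f$, provides $\varphi$.

In both cases $E_j(\tilde f-\varphi)\le CH$, by \eqref{down} and \eqref{Ephi}. Hence \eqref{up} gives $\|\tilde f-\varphi\|_j^2\le C\delta H$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{near}]
Since $p_{n,k}\le1$, we may assume that $\delta=2(R-1)$ is small. Let $P\in\K$ be simple, with $B_n\subseteq P\subseteq(1+\delta)B_n$, and let $f\in\D(P)$. Subtracting a multiple of $h$ changes neither $W$ nor $\Delta$, so we assume that $b(f,h)=0$.

Regularize $P$ and $f$ as in Section \ref{smooth}, and apply Lemmas \ref{gap} and \ref{approx} with $j=m$. As $\Pi$ is finite dimensional, we may pass to the limit along a subsequence. We obtain
\begin{equation}\label{lim1}
\Delta(f)\ge(\mu_*-C\delta)\int\frac{f^2}h\d\sigma_m,
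\end{equation}
hence $H_m(f)\le C\Delta(f)$, and we obtain $\varphi\in\Pi$ with
\begin{equation}\label{lim2}
\int(f-\varphi)^2\d\sigma_m\le C\delta\Delta(f),\qquad\int(\varphi^2+|\nabla\varphi|^2)\d\sigma_m\le C\Delta(f).
\end{equation}

If $x\in F$ and $u\in\omega_F$, then $(x,u)\ge1$ and $|x|\le1+\delta$. So the spherically convex set $\omega_F$ has diameter at most $C\sqrt\delta$. Let $a_F$ be the mean of $\varphi$ on $\omega_F$. The Poincar\'e inequality on convex domains \cite{PW,Beb}, transferred by central projection, gives $\int_{\omega_F}(\varphi-a_F)^2\le C\delta\int_{\omega_F}|\nabla\varphi|^2$ (this is trivial if $k=n$).

The function $f^\sharp-f^2/h$ does not change when $f$ is replaced by $f-a_Fh$. Using Lemma \ref{sharp} and writing $f-a_Fh=(f-\varphi)+(\varphi-a_F)+a_F(1-h)$, we find
$$
\int_{\omega_F}\Big(f^\sharp-\frac{f^2}h\Big)\le C\int_{\omega_F}(f-a_Fh)^2\le C\int_{\omega_F}\big[(f-\varphi)^2+\delta|\nabla\varphi|^2+\delta^2\varphi^2\big].
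$$
Summing over $F$ by \eqref{faces}, and using \eqref{lim1} and \eqref{lim2}, we get $W(f)\le(\mu_*^{-1}+C\delta)\Delta(f)$. Proposition \ref{reduction} concludes the proof.
\end{proof}

\subsection{Arbitrary bodies}

Let $P\in\K$ be simple, with $B_n\subseteq P\subseteq RB_n$, and let $f\in\D(P)$. This time we subtract a multiple of $h$ so that $b(f,1)=0$. Then
$$
q:=q_1(f)=-b(f,f)\le\Delta(f).
$$
By \eqref{W}, Lemma \ref{sharp} and Proposition \ref{L2},
$$
W(f)\le\int f^\sharp\d\sigma_m\le CR\int f^2\d\sigma_m\le CR^2\Delta(f).
$$
Proposition \ref{reduction}, with $R'=2R$, now gives $1-p_{n,k}(R)\ge cR^{-2}$ for every $k\ge2$.

\subsection{The case $k=n-1$}

We keep the assumptions of the previous subsection. It is enough to prove that, for large $R$,
\begin{equation}\label{goal}
\int f^\sharp\d\sigma_m\le C\frac{R^2}{\log R}\,q .
\end{equation}
Each $\omega_F$ is now an arc $\{\cos s\,\xi_F+\sin s\,e_F\colon|s|\le\ell_F\}$, with $\xi_F,e_F$ orthonormal and $\ell_F<\pi/2$. On it, $f=\alpha_F\cos s+\beta_F\sin s$. An element of $\D(P)$ with values $y_\pm$ at the endpoints takes the value $(y_++y_-)/(2\cos\ell_F)$ at $\xi_F$, and has integral $(y_++y_-)\tan\ell_F$.

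Call $F$ \emph{sharp} if $\cos\ell_F\le R^{-9/10}$, and write $\sum'$ for sums over sharp faces. If $F$ is not sharp, then by Lemma \ref{sharp}
$$
\int_{\omega_F}f^\sharp\le2\tan\ell_F\max_{\omega_F}f^2\le CR^{9/10}\int_{\omega_F}f^2 .
$$
Let $F$ be sharp. From $1\le h\le R$ we get $\cos\ell_F\ge1/R$, and $h\le2R^{1/10}$ at the endpoints. As $h$ is $R$-Lipschitz, we obtain
\begin{equation}\label{sharpF}
h(e_F)\le CR^{1/10},\qquad\int_{\omega_F}h\ge R^{9/10},\qquad\int_{\omega_F}f^\sharp\le2\alpha_F^2+2R\beta_F^2 .
\end{equation}
Proposition \ref{L2} gives $\sum'|F|\alpha_F^2\le C\int f^2\d\sigma_m\le CRq$. Thus \eqref{goal} will follow from
\begin{equation}\label{goal2}
X:={\sum}'|F|\beta_F^2\le C\frac{R}{\log R}\,q .
\end{equation}

Let $\theta_F$ be the projection of $\theta$ onto the plane of $\omega_F$. For almost every $\theta$, the facets of $P|\theta^\perp$ are the projections of those $F$ for which $\omega_F$ meets $\theta^\perp$, say at $u_F(\theta)$. Hence $\sigma_m^\theta$ consists of masses $c_n|F||\theta_F|$ at the points $u_F(\theta)$. Note that Lemma \ref{base} applies in $\theta^\perp$, and that $\int q_1^\theta(f)\d\sigma(\theta)\le3q$ by Lemma \ref{proj}. We distinguish two cases.

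\medskip
\noindent$\bullet$ \emph{There are sharp $F,F'$ with $|e_F\pm e_{F'}|>R^{-1/5}$ for both signs.} By \eqref{sharpF}, $h\le CR^{3/10}$ on the unit circle of the plane spanned by $e_F$ and $e_{F'}$. So the semiaxes $a_1\ge\dots\ge a_n$ of the John ellipsoid of $P$ satisfy $a_1\le R$ and $a_{n-1}\le CR^{3/10}$.

We have $v(P)\le Ca_1\cdots a_{n-1}$. Also, $b^\theta(1,1)$ is a multiple of $V_{n-3}(P|\theta^\perp)$, which is at least $c\,a_2\cdots a_{n-2}$ by interlacing (the product is $1$ if $n=3$). Using \eqref{sharpF} and $v(P)=\int h\d\sigma_m$,
$$
{\sum}'|F|\le CR^{-9/10}v(P)\le CR^{2/5}b^\theta(1,1).
$$
Let $\rho=(R^{2/5}+h)^{-1}$ on the sharp arcs, and $\rho=0$ elsewhere. Then $\int\rho\d\sigma_m^\theta\le Cb^\theta(1,1)$ for almost every $\theta$. Lemma \ref{base} with $g=1$, together with \eqref{Kub}, gives $\int f^2\rho\d\sigma_m\le Cq$. On a sharp arc $h\le R\cos s+CR^{1/10}$, so
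$$
\int_{\omega_F}f^2\rho\ge\int_{-\ell_F}^{\ell_F}\frac{\alpha_F^2\cos^2s+\beta_F^2\sin^2s}{R\cos s+CR^{2/5}}\d s\ge c\,\beta_F^2\frac{\log R}R .
$$
This proves \eqref{goal2}.

\medskip
\noindent$\bullet$ \emph{There is no such pair.} We may assume that a sharp face $F_0$ exists. Put $e=e_{F_0}$, and choose the signs so that $|e_F-e|\le R^{-1/5}$ for all sharp $F$. For $r\in[R^{-1/10},\frac1{10}]$ let
$$
A=A_r=\{\theta\in\sfe\colon r<|(\theta,e)|\le2r\},\qquad g=\int_AI_\theta\d\sigma(\theta).
$$
Let $u'$ be the projection of $u$ onto $e^\perp$. By the symmetries of $A$, $g(u)$ is comparable to $r(|u'|+r|(u,e)|)$. On the other hand $h(u)\le R|u'|+CR^{1/10}|(u,e)|$, so $h\le C_1Rg/r$ for some $C_1=C_1(n)$. The weight $\rho=r/(C_1Rg)$ thus satisfies $\rho\le1/h$ and
$$
\int g^2\rho\d\sigma_m^\theta=\frac r{C_1R}\,b^\theta(g,h)\le b^\theta(g,g).
$$
Choose the constant $\gamma$ so that $b^A(f-\gamma,g)=0$. Lemmas \ref{base} and \ref{proj} and the Cauchy-Schwarz inequality give
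\begin{equation}\label{band}
\begin{aligned}
\frac rR\int_A\int\frac{(f-\gamma)^2}g\d\sigma_m^\theta\d\sigma(\theta)&\le-Cb^A(f-\gamma,f-\gamma)\\
&\le C\Big[\frac{b^A(f,1)^2}{b^A(1,1)}-b^A(f,f)\Big]\le C\int_Aq_1^\theta(f)\d\sigma(\theta).
\end{aligned}
\end{equation}
In the second step we used that the bracket is unchanged when $f$ is replaced by $f-\gamma$.

We now bound the left-hand side from below. Fix a sharp $F$, and consider the $\theta\in A$ with $(\theta,\xi_F)\ge\frac12$ and a prescribed sign of $(\theta,e)$. For either sign, they form a set of measure at least $cr$. For such $\theta$, the number $x=(\theta,e_F)$ has the prescribed sign, and $r/2\le|x|\le3r$. It follows that $\omega_F$ meets $\theta^\perp$ at
$$
u_F(\theta)=\frac{|x|\,\xi_F-\operatorname{sgn}(x)(\theta,\xi_F)\,e_F}{|\theta_F|},
$$
because at this point $\cos s\ge r/2\ge\cos\ell_F$. There we also have $|\theta_F|\ge\frac12$, $\cos s\le6r$, $|\sin s|\ge\frac12$ and $g\le Cr^2$. For one of the two signs, $\gamma\beta_F\sin s\le0$, and then
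$$
(f-\gamma)^2\ge\tfrac18\beta_F^2-36r^2\alpha_F^2 .
$$
So the left-hand side of \eqref{band} is at least $\frac cR\big(X-Cr^2\sum'|F|\alpha_F^2\big)\ge\frac cRX-Cr^2q$.

Finally, sum over the values $r=2^{-i}$ in $[R^{-1/10},\frac1{10}]$. There are at least $c\log R$ of them, and the sets $A_r$ are disjoint. We obtain $X\log R\le CRq$, which is \eqref{goal2}.

\medskip
By Proposition \ref{reduction}, \eqref{goal} yields $1-p_{n,n-1}(R)\ge cR^{-2}\log R$. \qed

\section{Uniqueness for the $L_p$ Christoffel-Minkowski problem}\label{secunique}

For $K\in\K$, let $\nu_K$ be the probability measure $h_K\sigma_m(K)/v(K)$. For a positive function $f$, we write $\|f\|_{L^p(\nu)}$ for its $p$-mean, which is the geometric mean when $p=0$. The next lemma follows the argument of \cite{BLYZ} for the volume.

\begin{lemma}\label{Lp}
If $K,L\in\K$ satisfy \eqref{BMp}, then $\|h_L/h_K\|_{L^p(\nu_K)}\ge(v(L)/v(K))^{1/k}$.
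\end{lemma}

\begin{proof}
By \eqref{Mink} and \eqref{BMp},
$$
\int M_p(h_K,h_L;t)\d\sigma_m(K)\ge v(K_{p,t})^{1/k}v(K)^{m/k}\ge M_p(v(K)^{1/k},v(L)^{1/k};t)\,v(K)^{m/k},
$$
with equality at $t=0$. Differentiating there, we get $\int\psi_p(h_L/h_K)\d\nu_K\ge\psi_p((v(L)/v(K))^{1/k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Fix $p'$ with $p_{n,k}(R)<p'<p$. Dilates clearly give equality in \eqref{BMp}. Conversely, after dilating we may assume that $v(K)=v(L)=v(K_{p,t})=1$ for some $t\in(0,1)$. Since $K_{p',t}\subseteq K_{p,t}$ and $v(K_{p',t})\ge1$, the strict monotonicity of $V_k$ on $\K$ shows that the two bodies coincide.

For every $x\in\partial K_{p,t}$ there is $u\in\sfe$ with $(x,u)=M_p(h_K(u),h_L(u);t)$. As $x\in K_{p',t}$, this number is at most the corresponding $p'$-mean. Hence $h_K(u)=h_L(u)=(x,u)$. So $\partial K_{p,t}$ misses the interiors of $K$ and $L$, and therefore $K,L\subseteq K_{p,t}$. Strict monotonicity gives $K=L$.

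Assume now that $h_K^{1-p}\sigma_m(K)=h_L^{1-p}\sigma_m(L)$. Then $\nu_L$ is proportional to $(h_L/h_K)^p\nu_K$, whence
$$
\|h_L/h_K\|_{L^p(\nu_K)}\,\|h_K/h_L\|_{L^p(\nu_L)}=1 .
$$
By Lemma \ref{Lp}, the same product with $p'$ in place of $p$ is at least $1$. By the equality case of Jensen's inequality, $h_L/h_K$ is constant $\nu_K$-almost everywhere. Thus $\sigma_m(L)$ is a multiple of $\sigma_m(K)$, and the Aleksandrov-Fenchel-Jessen theorem gives $L=\lambda K$. Finally $\lambda^{k-p}=1$, so $\lambda=1$.
\end{proof}

\section{Proof of the lower bounds: counterexamples}\label{counter}

\subsection{The lower bound in Theorem \ref{near}}

Let $Y(u)=u_1^2-1/n$, a spherical harmonic of degree $2$, and let $y_i=\int Y^i\d\sigma$. Then $y_1=0$ and $V(Y,Y,1[n-2])=-\mu_*y_2$. Also $y_3>0$, because $u_1^2$ has the beta distribution with parameters $\frac12<\frac{n-1}2$. Define $\kappa$ by $V(Y[3],1[n-3])=\kappa y_3$.

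For small $|s|$, $1+sY$ is the support function of some $L_s\in\K$. Uniformly for bounded $p$,
\begin{align*}
v(L_s)^{1/k}&=1-\tfrac12m\mu_*y_2s^2+\tfrac16m(m-1)\kappa y_3s^3+O(s^4),\\
\|1+sY\|_{L^p(\sigma)}&=1+\tfrac12(p-1)y_2s^2+\tfrac16(p-1)(p-2)y_3s^3+O(s^4).
\end{align*}
For $p=p_*+\eta$ this gives
\begin{equation}\label{cubic}
\|h_{L_s}\|_{L^p(\sigma)}-v(L_s)^{1/k}=\tfrac12\eta y_2s^2+\tfrac16\big(m\Gamma(m)+O(\eta)\big)y_3s^3+O(s^4),
\end{equation}
where $\Gamma(m)=\mu_*(1+m\mu_*)-(m-1)\kappa$.

When $k=n$ and $\eta=0$ we have $p=-n$. The left-hand side of \eqref{cubic} is then non-negative for both signs of $s$, by the Blaschke-Santal\'o inequality. Hence $\Gamma(n-1)=0$. Since $\Gamma$ is affine and $\Gamma(1)>0$, it follows that $\Gamma(m)>0$ for $1\le m\le n-2$.

Let $k\le n-1$, $s=-c_1(R-1)$ and $\eta=c_2|s|$, with $c_1,c_2>0$ small in terms of $n$. Then $L_s\in\K(R)$ and \eqref{cubic} is negative. By Lemma \ref{Lp}, the pair $B_n,L_s$ violates \eqref{BMp}. Thus $p_{n,k}(R)\ge p_*+c_1c_2(R-1)$. \qed

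\subsection{The lower bound for $p_{n,k}(R)$ in Theorem \ref{far}}

Since $p_{n,k}(R)\ge p_*$, we may assume that $R$ is large. We use two thin double cones, tilted in opposite directions. Write $x=(x',x_n)\in\R^{n-1}\times\R$, and let
$$
D_s=\{(x',0)\colon|x'|\le1,\ |x_1|\le s\},\qquad D=D_{1/2}.
$$
Let $K_\pm$ be the image of $\operatorname{conv}(D\cup\{e_n,-e_n\})$ under the map $x\mapsto(x',\varepsilon(x_n\pm x_1))$. With $\varepsilon=C/R$ we have $K_\pm\in\K(R)$. Their support functions, extended to $\R^n$, are
$$
h_\pm(u)=\max\{h_D(u'\pm\varepsilon u_ne_1),\ \varepsilon|u_n|\}.
$$
The two bodies are mirror images of each other, and both project onto $D$. Suppose that they satisfy \eqref{BMp} for some $p\in[0,1)$. Then $M=\frac12\cdot K_++_p\frac12\cdot K_-$ satisfies
\begin{equation}\label{MD}
v(M)\ge v(D).
\end{equation}

Let $x\in M$. Since $M_p(h_+,h_-;\frac12)^2\le\frac12(h_+^2+h_-^2)\le|u'|^2+2\varepsilon^2u_n^2$, we have $|x'|^2+x_n^2/(2\varepsilon^2)\le1$. At the four vectors $\pm e_1\pm e_n/(3\varepsilon)$, the functions $h_+,h_-$ take the values $\frac23,\frac13$ in some order. Hence
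$$
|x_1|+\frac{|x_n|}{3\varepsilon}\le s:=M_p(\tfrac23,\tfrac13;\tfrac12),\qquad\text{where}\quad\tfrac13\le s\le\tfrac12-c(1-p).
$$
Together, these constraints give $\max\{|x'|,|x_1|/s\}^2+x_n^2/(4\varepsilon^2)\le1$. As $h_{D_s}(u)\ge|u'|/3$, we deduce that on $\sfe$
$$
h_M(u)\le\big(h_{D_s}(u)^2+4\varepsilon^2u_n^2\big)^{1/2}\le h_{D_s}(u)+\frac{C\varepsilon^2}{\varepsilon+|u'|}.
$$
Since $k\le n-1$, we have $v(D_s)\ge c$. So \eqref{Mink} and \eqref{MD} yield
\begin{equation}\label{last}
v(D)^{1/k}-v(D_s)^{1/k}\le C\varepsilon^2\int\frac{\d\sigma_m(D_s)}{\varepsilon+|u'|}.
\end{equation}
The function $s\mapsto v(D_s)^{1/k}$ is concave, and $v(D_1)>v(D_{1/2})$. Therefore the left-hand side of \eqref{last} is at least $c(\frac12-s)\ge c(1-p)$.

For the right-hand side we need the bound $\sigma_m(D_s)(\{|u'|\le r\})\le Cr^{n-k}$, an instance of an estimate of Firey \cite{Firey}. To see it, iterate \eqref{Kub}: $\sigma_m(D_s)$ is an average of measures of mass at most $1$, carried by uniformly distributed $k$-dimensional subspaces. Such a subspace meets $\{u\in\sfe\colon|u'|\le r\}$ with probability at most $Cr^{n-k}$.

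It follows that the integral in \eqref{last} is at most $C$ if $k\le n-2$, and at most $C\log(1/\varepsilon)$ if $k=n-1$. We conclude that $1-p\le CR^{-2}$, respectively $1-p\le CR^{-2}\log R$, whenever $p\in[0,1)$ and \eqref{BMp} holds on $\K(R)$. For large $R$ this excludes $p=0$, hence all negative $p$, and the proof of Theorem \ref{far} is complete. \qed

\end{document}
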